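\documentclass[12pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\Nc}{N_{\mathrm{col}}}
\newcommand{\eps}{\epsilon}

\begin{document}
\title{Exact Minimax Risk and Adaptation for High-dimensional Double Sparse Structure over $\ell_u(\ell_q)$-balls}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the estimation of a $d\times m$ Gaussian mean that is sparse both across groups and within groups. Its minimax risk over $\ell_u(\ell_q)$-balls has been known up to constant factors. We determine this risk up to a factor $1+o(1)$, for all $u,q\in(0,2)$ and all radii, assuming only that $md\to\infty$. The result follows from two nonasymptotic formulas, which also give exact constants under hard sparsity. We then construct, for each $\eps>0$, one polynomial-time estimator whose maximal risk is at most $1+\eps$ times the minimax risk, plus a dimension-free multiple of the noise variance. This holds simultaneously over every solid parameter set that is invariant under permutations of the groups and within the groups. In particular, it holds over all $\ell_u(\ell_q)$-balls with $u,q\in[0,\infty]$.
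\end{abstract}

\noindent\textit{Key words}: adaptation, double sparsity, exact minimax constant, Gaussian location model, mismatched estimation, submodularity.

\section{Introduction}

Suppose that we observe $n$ independent copies of $\theta+\sigma Z$, where $\theta=(\theta_1,\dots,\theta_m)\in\R^{d\times m}$ is unknown, $\sigma$ is known, and $Z$ has independent standard normal entries. The columns $\theta_j$ are the groups. The sample mean is sufficient, and after rescaling so that $\sigma^2/n=1$ the model is
\begin{equation}\label{model}
Y=\theta+Z .
\end{equation}
Our object is the minimax risk
\[
\M(\Theta)=\inf_{\hat\theta}\sup_{\theta\in\Theta}\E\|\hat\theta-\theta\|^2,
\]
where $\|\cdot\|$ is the Euclidean (Frobenius) norm. The following parameter spaces were studied by Li, Zhang and Yin \cite{LZY}.

\begin{definition}[Double sparse balls]
For $u,q>0$, let
\[
\Theta_{u,q}(R)=\Big\{\theta\in\R^{d\times m}:\ \sum_{j=1}^m\|\theta_j\|_q^u\le R\Big\}.
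\]
Let $\Theta_0(s,s_0)$ and $\Theta_q(s,R_q)$ consist of the matrices with at most $s$ non-zero columns, each satisfying $\|\theta_j\|_0\le s_0$ or $\|\theta_j\|_q^q\le R_q$, respectively.
\end{definition}

To restore the original units, replace $R$ by $R(n/\sigma^2)^{u/2}$ and $R_q$ by $R_q(n/\sigma^2)^{q/2}$, and multiply every risk by $\sigma^2/n$. Several of our results use only two properties of these sets.

\begin{definition}[Doubly symmetric class]
Let $G$ be the group generated by permutations of the columns, permutations within any one column, and sign changes of entries. A non-empty set $\Theta\subset\R^{d\times m}$ is \emph{doubly symmetric} if it is $G$-invariant and solid. Solid means that $\theta\in\Theta$ and $|v_{ij}|\le|\theta_{ij}|$ for all $i,j$ imply $v\in\Theta$.
\end{definition}

\subsection{Related literature}

The order of $\M(\Theta_{u,q}(R))$ was studied in \cite{LZY} for $u,q\le1$, under three side conditions on $(m,d,R)$, with upper bounds from constrained least squares. Abramovich and Grinshtein \cite{AG} had earlier obtained rate-adaptive penalized estimators for a sparse set of groups, each lying in an $\ell_0$-ball or a strong or weak $\ell_q$-ball. Rates for double sparse regression appear in \cite{CZZ,LZY2,ZLLY}. The entropy numbers of mixed-norm balls are known up to constants in all ranges \cite{EN,MU}. Neykov \cite{Ney} gives a polynomial-time estimator that is minimax up to logarithmic factors over any symmetric norm ball. None of these results identifies the leading constant of the risk.

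Exact constants are classical for a single sparse vector. Donoho and Johnstone \cite{DJ} found the asymptotic minimax risk over $\ell_q$-balls, and Zhang \cite{Zh} extended it to very small radii; see also \cite[Chapter 13]{Jo}. Adaptive estimators attain this risk over ranges of sparse balls \cite{ABDJ,WZ}, and empirical Bayes does so when the risk exceeds a power of the logarithm of the dimension \cite{JZ}. Exact results also exist for Besov bodies \cite{DJ98} and for block sparsity with a fixed fraction of active blocks \cite{DJM}.

We borrow several ideas. The form of the estimator \eqref{pls} and its sorting algorithm come from \cite{AG}. Permutation priors and their comparison with product priors are studied in \cite{Zh,HN,LH}. Bounding a Bayes risk from below through the divergence from pure noise is familiar from the all-or-nothing literature \cite{RXZ,NZ}. Splitting a Gaussian observation by adding noise is a standard aggregation device \cite{Nem}. Averaging Bayes rules over noise levels is related to progressive mixtures \cite{Cat} and to \cite{GLX}.

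\subsection{Our contributions}

\begin{itemize}
\item We find the exact asymptotic value of $\M(\Theta_{u,q}(R))$ for all $u,q\in(0,2)$, with no restriction on $R$ or on the relative size of $m$ and $d$ (Theorem \ref{th:ball}).
\item We prove two nonasymptotic formulas with leading constant one. The first holds for every doubly symmetric class and is exact in the sparse regime (Theorems \ref{th:low} and \ref{th:up}). The second also covers dense groups and reduces the problem to a single column (Theorem \ref{th:col}).
\item We give a polynomial-time estimator that is minimax up to a factor $1+\eps$ and an additive constant over all doubly symmetric classes at once (Theorem \ref{th:ad}). We do not know of an earlier result of this kind even for $m=1$.
\end{itemize}

\subsection{Organization of the paper}

Section \ref{sec:main} states the risk formulas, and Section \ref{sec:ad} presents the adaptive estimator. Section \ref{sec:key} explains the main ideas of the proofs, and Section \ref{sec:con} concludes. Complete proofs are in the Appendix.

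\section{Main Results}\label{sec:main}

\subsection{Notations and preliminaries}

We write $a\sim b$ if $a/b\to1$, $a\ll b$ if $a/b\to0$, and $a\asymp b$ if $a/b$ is bounded above and below by positive constants. Put $\log_+x=\max(\log x,0)$. The letter $C$ denotes an absolute constant, and subscripts show any further dependence. In the asymptotic results, $u$ and $q$ are fixed and constants may depend on them.

For a set of entries $S\subset[d]\times[m]$, the matrix $\theta_S$ agrees with $\theta$ on $S$ and vanishes elsewhere. If $S$ meets $s$ columns and has $k_j$ entries in column $j$, put
\[
F(S)=2\log\frac{m^s}{s!}+2\sum_{j=1}^m\log\frac{d^{k_j}}{k_j!}.
\]
Adding an entry to column $j$ raises $F$ by
\[
2\log\frac{d}{k_j+1}+2\,\mathbb I(k_j=0)\log\frac{m}{s+1}.
\]
This increment is non-negative and non-increasing in $S$, so $F$ is monotone and submodular. Define
\[
K(\theta)=\min_S\{\|\theta_{S^c}\|^2+F(S)\},\quad
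N(\theta)=\sum_{i,j}\min(\theta_{ij}^2,1),\quad
\Nc(\theta)=\sum_j\min(\|\theta_j\|^2,1),
\]
and write $K(\Theta)$, $N(\Theta)$, $\Nc(\Theta)$ for the suprema over $\Theta$. Finally, set
\[
\lambda_{ij}^2=2\log(d/i)+2\,\mathbb I(i=1)\log(m/j).
\]
Since $\sum_{(i,j)\in S}\lambda_{ij}^2\le F(S)$ for every $S$,
\begin{equation}\label{env}
|\theta_{ij}|\le\lambda_{ij}\ \text{ for all } i,j\quad\Longrightarrow\quad K(\theta)=\|\theta\|^2 .
\end{equation}

For a prior $\mu$, let $X\sim\mu$ and $Y_t=\sqrt tX+Z$. Write $\hat x_t^\mu(Y_t)$ for the posterior mean, $b_t(\mu)$ for the Bayes risk, and $P_\mu$ for the law of $Y_1$. The law of pure noise is $P_0$. The \emph{orbit prior} $\mu_v$ is uniform on the $G$-orbit of $v$. For a vector $v$ the group consists of the signed permutations, and for a scalar it consists of the sign changes.

Let $M(r)$ be the minimax risk over $\{v\in\R^d:\|v\|_q\le r\}$. For $0<q<2$ put
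\[
\beta_q(x)=\sup\Big\{b_1(\nu):\ \nu\text{ a law on }\R,\ \int|y|^q\,d\nu\le x\Big\},\qquad
\psi(r)=d\,\beta_q(r^q/d).
\]
We use the following results of Donoho and Johnstone \cite{DJ}; see also \cite[Chapter 13]{Jo}. The function $\beta_q$ is continuous and non-decreasing on $(0,\infty)$, takes values in $(0,1]$, and satisfies
\begin{equation}\label{DJ1}
\beta_q(x)\sim x\,(2\log(1/x))^{1-q/2}\qquad(x\to0).
\end{equation}
Moreover,
\begin{equation}\label{DJ2}
M(r)\le\psi(r)\ \text{ always},\qquad M(r)\sim\psi(r)\ \text{ if } d\to\infty\text{ and } r^2/\log d\to\infty .
\end{equation}

\subsection{Lower Bounds on $\ell_2$-loss}

\begin{theorem}\label{th:low}
For all $m,d$, every doubly symmetric $\Theta$ and every $\eps\in(0,1/2)$,
\[
\M(\Theta)\ge(1-2\eps)K(\Theta)-3\eps^{-3}N(\Theta)
\qquad\text{and}\qquad
\M(\Theta)\ge N(\Theta)/16 .
\]
\end{theorem}

Here $N$ measures the cost of estimating the significant entries once their positions are known. The quantity $K$ measures the cost of finding them.

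\subsection{Upper Bounds on $\ell_2$-loss}

For $\gamma\in(0,1]$ and $\kappa\ge100/\gamma$, define
\begin{equation}\label{pls}
\hat\theta_{\gamma,\kappa}=Y_{\hat S},\qquad
\hat S\in\arg\max_S\big\{\|Y_S\|^2-(1+\gamma)^3F(S)-\kappa|S|\big\}.
\end{equation}
To compute $\hat S$, sort each column, find its best non-empty selection, and then sort the columns by their scores. This takes $O(md\log(2md))$ operations.

\begin{theorem}\label{th:up}
For all $m,d$ and every $\theta\in\R^{d\times m}$,
\[
\E\|\hat\theta_{\gamma,\kappa}-\theta\|^2\le(1+\gamma)^4K(\theta)+3\kappa\,(N(\theta)+1).
\]
\end{theorem}

\begin{remark}
If $N(\Theta)<1$, the zero estimator has risk at most $N(\Theta)$. Hence Theorems \ref{th:low} and \ref{th:up} give, for every doubly symmetric class,
\begin{equation}\label{sparse}
\M(\Theta)\asymp K(\Theta)+N(\Theta),\qquad
|\M(\Theta)-K(\Theta)|\le\eps K(\Theta)+C_\eps N(\Theta),
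\end{equation}
with absolute constants in the first relation. In particular, $\M(\Theta)\sim K(\Theta)$ whenever $N(\Theta)\ll K(\Theta)$. We call this the \emph{sparse regime}.
\end{remark}

\subsection{Reduction to a single group}

Outside the sparse regime, some groups are dense. To treat them, fix $q\in[0,\infty]$ and consider
\begin{equation}\label{mixed}
\Theta=\{\theta:\ (\|\theta_1\|_q,\dots,\|\theta_m\|_q)\in\mathcal R\},
\end{equation}
where $\mathcal R\subset[0,\infty)^m$ is non-empty, permutation invariant, and closed under decreasing coordinates. All the sets in Definition 1 have this form.

For $v\in\R^d$, let $\nu_v=\frac1{2d}\sum_i(\delta_{v_i}+\delta_{-v_i})$, a law on the real line. Define
\[
J(v)=d\,\KL(P_{\nu_v}\|P_0),\qquad
H(r,L)=\sup\{\|v\|^2:\ \|v\|_q\le r,\ J(v)\le L\}.
\]
Informally, $H(r,L)$ is the largest energy that one group can carry while staying hidden among $e^L$ empty groups.

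\begin{theorem}\label{th:col}
Let $\Theta$ be as in \eqref{mixed}, and put
\[
\Phi=\sup_{r\in\mathcal R}\ \sum_{j=1}^m\max\big\{M(r_j),\,H(r_j,\log(m/j))\big\}.
\]
Then $|\M(\Theta)-\Phi|\le\eps\Phi+C_\eps\Nc(\Theta)$ for all $m,d$ and all $\eps>0$.
\end{theorem}

The error now counts significant groups rather than significant entries. The two formulas give exact constants when the groups are hard sparse.

\begin{corollary}\label{cor:hard}
Let $1\le s\le m$ and $1\le s_0\le d$.
\begin{itemize}
\item[(a)] If $s_0^{-1}\log(m/s)+\log(d/s_0)\to\infty$, then
\[
\M(\Theta_0(s,s_0))\sim2s\log(m/s)+2ss_0\log(d/s_0).
\]
\item[(b)] If $0<q<2$, $d\to\infty$ and $(\log d)^{q/2}\ll R_q\ll d$, then
\[
\M(\Theta_q(s,R_q))\sim s\min\{R_q^{2/q},\,2\log(m/s)\}+sR_q\,(2\log(d/R_q))^{1-q/2}.
\]
\item[(c)] If $d\to\infty$, then $\M(\Theta_0(s,d))\sim sd\max\{1,\tau\}$, where $\tau\ge0$ solves
\[
\tau-\log(1+\tau)=\frac2d\log\frac ms .
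\]
\end{itemize}
\end{corollary}

\subsection{Exact minimax risk over $\ell_u(\ell_q)$-balls}

In this subsection $\Theta=\Theta_{u,q}(R)$ and $\M=\M(\Theta)$. Put
\[
\rho=R^{1/u},\qquad L=\log_+(m/R),\qquad\lambda^2=2\log d+2L .
\]
For these balls the implication \eqref{env} determines $K$ exactly.

\begin{proposition}\label{pr:env}
For $u,q\in(0,2]$ and all $m,d,R$,
\[
K(\Theta)=\mathcal E:=\max\{\|\theta\|^2:\ \theta\in\Theta,\ |\theta_{ij}|\le\lambda_{ij}\text{ for all }i,j\}.
\]
Moreover, $\M\asymp\max\{\|\theta\|^2:\theta\in\Theta,\ \theta_{ij}^2\le1+\lambda_{ij}^2\text{ for all }i,j\}$, with absolute constants.
\end{proposition}

Let $g$ be the piecewise linear function on $[0,\infty)$ with nodes $g(k^{u/q})=k$, $k=0,1,2,\dots$.

\begin{theorem}\label{th:ball}
Fix $u,q\in(0,2)$, and let $(m,d,R)$ vary with $md\to\infty$.
\begin{itemize}
\item[(a)] If $\rho^2=O(\log md)$, then $\M\sim\mathcal E$.
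\item[(b)] If $\rho^2\gg\log md$, $\lambda\to\infty$ and $u\ge q$, then
\[
\M\sim\begin{cases}
m\lambda^2\,g\big(R/(m\lambda^u)\big)&\text{if } R=O(m\lambda^u),\\
m\,\psi\big((R/m)^{1/u}\big)&\text{if } R\gg m\lambda^u .
\end{cases}
\]
\item[(c)] If $\rho^2\gg\log md$, $\lambda\to\infty$ and $u<q$, then
\[
\M\sim\Psi:=\max\Big\{R_0(2L)^{1-u/2}+\sum_{j=1}^m\psi(r_j):\ R_0+\sum_{j=1}^mr_j^u\le R,\ \ R_0,r_j\ge0\Big\}.
\]
\item[(d)] If $d$ is fixed and $\liminf R/m>0$, then $\M\sim m\,\beta(R/m)$, where $\beta(x)$ is the supremum of $b_1(\nu)$ over the laws $\nu$ on $\R^d$ with $\int\|v\|_q^u\,d\nu\le x$.
\end{itemize}
Every sequence with $md\to\infty$ has a subsequence covered by one of these formulas.
\end{theorem}

For $u>q$, the signal in (b) spreads evenly over the groups. The limiting risk has a kink each time every group can afford one more large entry. For $u<q$, the two terms in (c) describe a competition between isolated entries hidden among many groups and groups that are visible but hard to estimate. The maximum simplifies in the two main ranges.

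\begin{corollary}\label{cor:soft}
Fix $u,q\in(0,2)$, and suppose that $d\to\infty$ and $\rho^2\gg\log md$.
\begin{itemize}
\item[(a)] If $R\ll m$ and $\rho^q\ll d$, then
\[
\M\sim\begin{cases}
R\,\big(2\log\frac{md}R\big)^{1-u/2}&\text{if }u\ge q,\\[4pt]
\max\Big\{R\,\big(2\log\frac mR\big)^{1-u/2},\ \rho^q\big(2\log\frac d{\rho^q}\big)^{1-q/2}\Big\}&\text{if }u<q .
\end{cases}
\]
The maximal risk of \eqref{pls} is then at most $((1+\gamma)^4+o(1))\M$ for fixed $\gamma,\kappa$.
\item[(b)] If $u<q$ and $d^{u/q}\ll R\ll md^{u/q}$, then
\[
\M\sim R\max\{(2L)^{1-u/2},\ c_{u,q}\,d^{1-u/q}\},\qquad c_{u,q}=\max_{x>0}x^{-u/q}\beta_q(x).
\]
\end{itemize}
\end{corollary}

\begin{remark}
In our units, the side conditions in the arXiv version of \cite{LZY} place $R(\log d)^{-u/2}$ and $R(\log m)^{-u/2}$ between $\log m$ and $m/\log m$, and $\rho^q(\log d)^{-q/2}$ between $\log d$ and $d/\log d$. As $m,d\to\infty$ they imply the hypotheses of Corollary \ref{cor:soft}(a). So that corollary gives the exact constant on the whole range considered there.

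It also shows that the ratios inside the logarithms matter. Take $u<q$, $m=d$ and $\rho^q=\frac12d(\log d)^{q/2-1}$. The side conditions hold, and $\M\asymp\rho^q(\log\log d)^{1-q/2}$, whereas the rate stated in \cite{LZY} is $\rho^q(\log d)^{1-q/2}$. That rate therefore needs the polynomial separation from $m$ and $d$ which is mentioned informally in \cite{LZY}.
\end{remark}

\section{Application to Adaptive Estimation}\label{sec:ad}

Outside the sparse regime, Theorem \ref{th:up} shows only that \eqref{pls} is rate optimal. We now add a second stage that recovers the exact constant. It uses one prior that approximates every orbit prior.

\begin{lemma}\label{le:prior}
For every $\eta\in(0,1)$ and all $m,d$, there is a $G$-invariant prior $\pi$ on $\R^{d\times m}$, with finite second moment, such that
\begin{equation}\label{univ}
\KL(P_{\mu_v}\|P_\pi)\le\eta\|v\|^2+C_\eta\qquad\text{for all }v .
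\end{equation}
Its posterior mean $\hat x^\pi_t$ can be evaluated with $(2md)^{C_\eta}$ arithmetic operations and elementary function evaluations. Moreover, for every $v\in\R^d$,
\begin{equation}\label{letter}
J(v)\le\KL(P_{\mu_v}\|P_0)\le J(v)+\eta\|v\|^2+C_\eta .
\end{equation}
\end{lemma}

\noindent\textbf{Algorithm 1.} The inputs are $Y$ and constants $\eps,\kappa,\eta$. Let $W,W'$ be independent standard Gaussian matrices, and let $\pi$ be the prior of Lemma \ref{le:prior}.
\begin{enumerate}
\item Form $Y'=\sqrt\eps\,Y+\sqrt{1-\eps}\,W$ and $Y''=\sqrt{1-\eps}\,Y-\sqrt\eps\,W$.
\item Compute the pilot $\tilde\theta=\hat\theta_{1,\kappa}(Y')/\sqrt\eps$ and the residual $U=Y''-\sqrt{1-\eps}\,\tilde\theta$.
\item Draw $t$ uniformly from $[1-\eps,1]$, and form $U_t=\sqrt t\,U+\sqrt{1-t}\,W'$.
\item Output $\hat\theta^*=\tilde\theta+\hat x_t^\pi(U_t)/\sqrt{1-\eps}$.
\end{enumerate}

\begin{theorem}\label{th:ad}
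For every $\eps\in(0,1/4)$ there are $\kappa$ and $\eta>0$, depending only on $\eps$, with the following property. For all $m,d$ and every doubly symmetric $\Theta$,
\begin{align}
\sup_{\theta\in\Theta}\E\|\hat\theta^*-\theta\|^2
&\le\sup_{v\in\Theta}\big\{b_{1-3\eps}(\mu_v)-\eta\|v\|^2\big\}+\eps\M(\Theta)+C_\eps\label{red}\\
&\le(1+13\eps)\M(\Theta)+C_\eps .\notag
\end{align}
The algorithm uses $(2md)^{C_\eps}$ operations.
\end{theorem}

\begin{remark}
The estimator does not depend on $\Theta$. It adapts at once to $u$, $q$ and $R$, to hard sparsity, to weak balls, and to intersections of such sets. Some additive term is unavoidable, since $\M(\{0\})=0$. Inequality \eqref{red} also shows that $\M(\Theta)\sim\sup_{v\in\Theta}b_1(\mu_v)$ whenever $\M(\Theta)\to\infty$. Thus a single orbit is always asymptotically least favorable.
\end{remark}

\section{Key Points of Proofs of Main Theorems}\label{sec:key}

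\subsection{Proof Sketch of Theorems \ref{th:low} and \ref{th:up}}

For the lower bound, we shrink $\theta$ to a signal of energy at least $K(\theta)-9N(\theta)$. Each of its entries is hidden in a block of rows, and each of its groups in a block of columns. The divergence from pure noise is then small compared with the energy, so almost none of the energy can be recovered.

For the upper bound, submodularity lets us charge the false selections against the increase of $F$ over a fixed set of large entries. The resulting union bound costs $O(N+1)$ rather than $O(K)$.

\subsection{Proof Sketch of Theorem \ref{th:ad}}

The pilot leaves a residual whose energy is of the order of $\M(\Theta)+1$. Because $\Theta$ is solid, this residual almost belongs to $\Theta$. The excess risk from using the wrong prior, integrated over noise levels, is twice a Kullback--Leibler divergence. By Lemma \ref{le:prior}, this divergence is an arbitrarily small fraction of the residual energy, plus a constant.

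\subsection{Proof Sketch of Theorems \ref{th:col} and \ref{th:ball}}

By \eqref{red}, it is enough to study orbit priors. Their mutual information is approximately a sum over columns of a minimum of two terms, one for a hidden column and one for a visible column. Differencing in the noise level gives $H$ and $M$. Theorem \ref{th:ball} then reduces mainly to evaluating $K$ or $\Phi$.

\section{Conclusion}\label{sec:con}

We have determined the exact asymptotic minimax risk over $\ell_u(\ell_q)$-balls for $u,q\in(0,2)$ and all radii. One polynomial-time estimator attains it up to a factor $1+\eps$ and an additive constant, and does the same over every doubly symmetric class.

Some limits should be noted. The running time of Algorithm 1 has an exponent that grows quickly as $\eps\to0$. The nearly linear-time estimator \eqref{pls} is shown to be exact only in the sparse regime. For other classes of the form \eqref{mixed}, Theorem \ref{th:col} is exact when $\Nc(\Theta)\ll\M(\Theta)$; otherwise we have only the description by orbit priors. We do not treat unknown variance or regression with a general design.

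\appendix
\section{Appendix}

\subsection{Technical Lemmas for lower bounds}

Let $\mu$ and $\pi$ have finite second moments, and let $X\sim\mu$. Write $I_t(\mu)$ for the mutual information between $X$ and $Y_t$, and $D_t(\mu)$ for the divergence of the law of $Y_t$ from $P_0$. Then $I_t+D_t=\frac t2\E\|X\|^2$. We use the identities of Guo, Shamai and Verd\'u \cite{GSV} and of Verd\'u \cite{Ve}:
\begin{align}
2I_s(\mu)&=\int_0^sb_t(\mu)\,dt,\label{immse}\\
2\KL(P_\mu\|P_\pi)&=\int_0^1\big\{\E\|X-\hat x^\pi_t(Y_t)\|^2-b_t(\mu)\big\}\,dt .\label{mis}
\end{align}
Since $b_t$ is non-increasing in $t$ and at most $\E\|X\|^2$, for $0<\eps<s\le1$ we obtain
\begin{gather}
\eps\,b_s(\mu)\le2I_s(\mu)-2I_{s-\eps}(\mu)\le\eps\,b_{s-\eps}(\mu),\label{diff}\\
b_{1-\eps}(\mu)\ge\E\|X\|^2-2D_1(\mu)/\eps .\label{nothing}
\end{gather}
By scaling, for $t\le1$ and $\mu$ supported on a solid set $\Theta$,
\begin{equation}\label{scale}
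b_t(\mu_v)=b_1(\mu_{\sqrt tv})/t,\qquad b_t(\mu)\le\M(\Theta)/t .
\end{equation}
For a scalar $a$, the bound $\KL\le\log(1+\chi^2)$ gives
\begin{equation}\label{sign}
D_1(\mu_a)\le\log\cosh(a^2)\le a^4/2 .
\end{equation}
We also use the variational bound $I_1(\mu)\le\E\,\KL(P_{\delta_X}\|Q)$, valid for any law $Q$, and the minimax theorem, by which a minimax risk is the supremum of the Bayes risks.

\begin{lemma}\label{le:hide}
Let $\nu$ place a draw from $\mu_v$, $v\in\R^d$, in one of $m_0$ columns chosen uniformly, with zeros elsewhere. Then for $t\le1$,
\[
D_t(\nu)\le(D_t(\mu_v)-\log m_0)_++\|v\|+\log2 .
\]
\end{lemma}

\begin{proof}
By scaling we may take $t=1$. Let $\Lambda=dP_{\mu_v}/dP_0$ and $\xi=\log\Lambda(v+Z)$. The likelihood ratio of $\nu$ is the average of $\Lambda$ over the columns. Apply Jensen's inequality to the empty columns, on each of which $\Lambda$ has mean one. This gives
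\[
D_1(\nu)\le\E\log(1+e^\xi/m_0)\le\log2+\E(\xi-\log m_0)_+ .
\]
By symmetry $\E\xi=D_1(\mu_v)$. Also $\xi$ is a $\|v\|$-Lipschitz function of $Z$, so its variance is at most $\|v\|^2$.
\end{proof}

\subsection{Proof of Theorem \ref{th:low}}

Fix $\theta\in\Theta$ and write $N=N(\theta)$. First put independent random signs on the entries $\frac12\min(|\theta_{ij}|,1)$. This prior has energy $N/4$, and $D_1\le N/32$ by \eqref{sign}. Then \eqref{nothing} and \eqref{scale} with $\eps=1/2$ give $\M(\Theta)\ge N/16$.

For the main bound, let $S_0=\{(i,j):|\theta_{ij}|>1\}$, so that $|S_0|\le N$. If $S_0$ is empty, then $K(\theta)\le N$ and there is nothing to prove. Otherwise let $S_0$ meet $s$ columns, with $k_j$ entries in column $j$. Below, $j$ ranges over these columns and $(i,j)$ over $S_0$.

\textbf{Step 1: shrinking the signal.} Put
\[
m_0=\lfloor m/s\rfloor,\quad d_j=\lfloor d/k_j\rfloor,\quad\ell=2\log m_0,\quad\ell_j=2\log d_j,\quad x_j=\sum_i(\theta_{ij}^2-\ell_j)_+ .
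\]
Shrink the excesses over $\ell_j$ proportionally, to obtain $0\le a_{ij}\le|\theta_{ij}|$ with
\[
\min(a_{ij}^2,\ell_j)=\min(\theta_{ij}^2,\ell_j),\qquad\sum_i(a_{ij}^2-\ell_j)_+=\min(x_j,\ell).
\]
Let $E_0=\sum a_{ij}^2$. Let $S=\{(i,j)\in S_0:x_j>\ell,\ \theta_{ij}^2>\ell_j\}$, with counts $s'$ and $k_j'$. Then
\[
E_0=\|\theta_{S_0\setminus S}\|^2+s'\ell+\sum_jk_j'\ell_j .
\]
Since $m\le2sm_0$, we have $m^{s'}/s'!\le m_0^{s'}e^{2s}$. Likewise $d^{k_j'}/k_j'!\le d_j^{k_j'}e^{2k_j}$. Hence $F(S)\le s'\ell+\sum_jk_j'\ell_j+8N$. As $\|\theta_{S_0^c}\|^2\le N$, it follows that
\begin{equation}\label{KE}
K(\theta)\le E_0+9N .
\end{equation}

\textbf{Step 2: hiding the signal.} Give each $j$ its own block of $m_0$ columns, and choose one of them uniformly. In the chosen column, give each $a_{ij}$ its own block of $d_j$ rows, and place it uniformly in that block. All choices are independent. The resulting prior $\mu$ is supported on $\Theta$, and $D_1(\mu)$ is a sum over the column blocks.

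In block $j$, condition on the true positions and on the noise values $z_i$ at those positions. The conditional mean of the likelihood ratio is at most
\[
1+\frac1{m_0}\prod_i\Big(1+\frac{\exp(a_{ij}z_i+a_{ij}^2/2)}{d_j}\Big).
\]
Now use $\log(1+e^x)\le\log2+x_+$ twice, together with $\sum_i(a_{ij}^2-\ell_j)_+\le\ell$. The logarithm of the last display is at most $\log2+\sum_i(\log2+a_{ij}(z_i)_+)$. By Jensen's inequality, $\E(z_i)_+\le1/2$ and Cauchy--Schwarz,
\[
D_1(\mu)\le2N+\tfrac12\sqrt{NE_0}.
\]
Therefore \eqref{nothing} and \eqref{scale} give
\[
\M(\Theta)\ge(1-\eps)\Big\{E_0-\frac{4N+\sqrt{NE_0}}\eps\Big\}\ge(1-2\eps)E_0-\Big(\frac4\eps+\frac1{4\eps^3}\Big)N .
\]
Insert \eqref{KE} and take the supremum over $\theta$.\qed

\subsection{Technical Lemmas for upper bounds}

\begin{lemma}\label{le:false}
Let $\hat S$ be given by \eqref{pls}, and let $S_0=\{(i,j):\theta_{ij}^2>\gamma\kappa/4\}$. Then
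\[
\E\|Z_{\hat S\setminus S_0}\|^2\le57\gamma^{-3/2}e^{-\kappa/32}(N(\theta)+1)\le3(N(\theta)+1).
\]
\end{lemma}

\begin{proof}
Note that $|S_0|\le N(\theta)$. Let $s$ and $k_j$ be the counts of $S_0$. For $T\subset S_0^c$ put $\Delta(T)=F(S_0\cup T)-F(S_0)$. If $T$ meets $r$ new columns and has $t_j$ entries in column $j$, then
\[
e^{-\Delta(T)/2}=\frac{(s+r)!}{s!\,m^r}\prod_j\frac{(k_j+t_j)!}{k_j!\,d^{t_j}} .
\]
There are at most $m^r/r!$ choices of the new columns and at most $d^{t_j}/t_j!$ choices within column $j$. Recall that $\sum_t\binom{k+t}tx^t=(1-x)^{-k-1}$. For $0<x\le1/4$ and $y=x/(1-x)$ we thus obtain
\begin{equation}\label{gen}
\sum_Te^{-\Delta(T)/2}x^{|T|}\le(1-x)^{-|S_0|-s}(1-y)^{-s-1}\le e^{5x(|S_0|+1)} .
\end{equation}

Let $\hat T=\hat S\setminus S_0$. Comparing $\hat S$ with $\hat S\cap S_0$ in \eqref{pls} and using submodularity,
\[
\|Y_{\hat T}\|^2\ge(1+\gamma)^3\Delta(\hat T)+\kappa|\hat T| .
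\]
On the other hand, by the definition of $S_0$,
\[
\|Y_{\hat T}\|^2\le(1+\gamma)\|Z_{\hat T}\|^2+\frac2\gamma\|\theta_{\hat T}\|^2\le(1+\gamma)\|Z_{\hat T}\|^2+\frac\kappa2|\hat T| .
\]
With $a=1/(1+\gamma)$ this gives $a^2\|Z_{\hat T}\|^2\ge\Delta(\hat T)+\kappa|\hat T|/16$. Hence
\[
a(1-a)\|Z_{\hat T}\|^2\le\max_T\xi_T,\qquad\xi_T=a\|Z_T\|^2-\Delta(T)-\kappa|T|/16 .
\]
We have $\E e^{\xi_T/2}\le e^{-\Delta(T)/2}x^{|T|}$ with $x=\sqrt{2/\gamma}\,e^{-\kappa/32}$, and $x\le1/4$ because $\kappa\ge100/\gamma$. By \eqref{gen},
\[
\E\max_T\xi_T\le2\log\sum_T\E e^{\xi_T/2}\le10x(|S_0|+1).
\]
Since $a(1-a)\ge\gamma/4$, the first inequality follows. The second follows from $\kappa\ge100/\gamma$.
\end{proof}

\begin{lemma}\label{le:cont}
Let $X\sim\mu$ and $X'\sim\mu'$ be coupled with $\E\|X-X'\|^2\le h^2$, and let both have second moment at most $B^2$. Then $|I_t(\mu)-I_t(\mu')|\le hB+h^2/2$ for $t\le1$. In particular, if $w$ is obtained by moving entries of $v$ toward zero, then
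\begin{equation}\label{cont}
|I_t(\mu_v)-I_t(\mu_w)|\le\tfrac32\|v-w\|\,\|v\| .
\end{equation}
\end{lemma}

\begin{proof}
By scaling we may take $t=1$. Let $p$ be the density of $X+Z$. The function $-\log p$ has gradient $y-\hat x^\mu_1(y)$, and its Hessian is at most the identity. The variational bound with $Q=P_\mu$ therefore gives
\begin{align*}
I_1(\mu')-I_1(\mu)&\le\E\{\log p(X+Z)-\log p(X'+Z)\}\\
&\le\E\langle X'-X,\ Z+X-\hat x_1^\mu(X+Z)\rangle+h^2/2 .
\end{align*}
The term in $Z$ has mean zero, and the rest is at most $h\sqrt{b_1(\mu)}+h^2/2\le hB+h^2/2$. Now exchange $\mu$ and $\mu'$. For \eqref{cont}, apply the same random element of $G$ to $v$ and $w$, and note that $\|w\|$ and $\|v-w\|$ are at most $\|v\|$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{le:prior}]
Call an invariant prior \emph{$(\eta,c)$-universal} if it satisfies \eqref{univ} with constant $c$. On $\R$, the prior $\mathcal N(0,1/\eta)$ is $(\eta,\frac12\log(1+1/\eta))$-universal, by convexity and the formula for the divergence between Gaussians.

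Suppose that $\pi$ is $(\eta,c)$-universal on $\R^p$. We build a $(3\eta,c')$-universal prior on $(\R^p)^k$, where the $k$ blocks may also be permuted, and $c'$ depends only on $\eta$ and $c$. Applying this with $(p,k)=(1,d)$ and then with $(p,k)=(d,m)$, starting from $\eta/9$, proves \eqref{univ}.

\textbf{Step 1: labels.} For $w\in\R^p$, define $\bar w$ by deleting the entries with $w_i^2<\eta$ and rounding the others toward zero to multiples of $\eta$. For a deleted entry, \eqref{sign} bounds the divergence by $\eta w_i^2/2$. For any other entry, joint convexity bounds it by $\eta^2/2\le\eta w_i^2/2$. Averaging over permutations gives
\[
\KL(P_{\mu_w}\|P_{\mu_{\bar w}})\le\eta\|w\|^2/2 .
\]
Let $B=\max(1,c/\eta)$. If $\|w\|^2\le B$, then $\bar w$ has at most $B/\eta$ non-zero entries, each from a finite list. So the number of possible priors $\mu_{\bar w}$ is bounded in terms of $\eta$ and $c$. List them as $\nu_0=\delta_0,\nu_1,\dots,\nu_{A-1}$, and add $\nu_A=\pi$.

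Give $w$ the label of $\mu_{\bar w}$ if $\|w\|^2\le B$, and the label $A$ otherwise. In both cases its label $a$ satisfies
\[
\KL(P_{\mu_w}\|P_{\nu_a})\le2\eta\|w\|^2,\qquad\text{and}\qquad a\ne0\ \Longrightarrow\ \|w\|^2\ge\eta .
\]

\textbf{Step 2: counts.} Let $v\in(\R^p)^k$ have $k_a$ blocks with label $a$. Then $k_a\le\|v\|^2/\eta$ for $a\ge1$. Put $\nu_{\mathbf k}=\sum_a(k_a/k)\nu_a$. The function $f(n)=n^ne^{-n}/n!$ is decreasing and at least $1/(e(n+1))$. So $k$ independent labels drawn with probabilities $k_a/k$ reproduce the counts $\mathbf k$ with probability
\[
\frac{\prod_{a\ge0}f(k_a)}{f(k)}\ge\prod_{a\ge1}\frac1{e(k_a+1)} .
\]
On this event the labels are a uniform permutation of those of $v$. By joint convexity,
\begin{equation}\label{iid}
\KL(P_{\mu_v}\|P_{\nu_{\mathbf k}}^{\otimes k})\le2\eta\|v\|^2+A\{1+\log(1+\|v\|^2/\eta)\}.
\end{equation}
Define the new prior as the mixture of all the $\nu_{\mathbf k}^{\otimes k}$, with weights proportional to $\prod_{a\ge1}(k_a+1)^{-2}$. This adds at most $A\{1+2\log(1+\|v\|^2/\eta)\}$ to \eqref{iid}. The terms involving $A$ total at most $\eta\|v\|^2+c'$, as required.

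\textbf{Step 3: computation.} The mixture has at most $(k+1)^A$ components, each a product over the blocks. Each $\nu_a$ with $a<A$ has at most $(2p+1)^{B/\eta}$ atoms, and $\nu_A$ is the prior from the previous level. So the marginal density and the posterior mean at any $t$ can be evaluated within the stated number of operations.

\textbf{Step 4: proof of \eqref{letter}.} Let $v\in\R^d$. Every marginal of $P_{\mu_v}$ equals $P_{\nu_v}$, so
\[
\KL(P_{\mu_v}\|P_0)-J(v)=\KL(P_{\mu_v}\|P_{\nu_v}^{\otimes d})\ge0 .
\]
Among product laws, the product of the marginals minimizes this last divergence. Now apply \eqref{iid} with $p=1$ and a smaller $\eta$.
\end{proof}

\subsection{Proof of Theorem \ref{th:up}}

Write $N=N(\theta)$. The loss is $\|\theta_{\hat S^c}\|^2+\|Z_{\hat S}\|^2$. By Lemma \ref{le:false}, $\E\|Z_{\hat S}\|^2\le N+3(N+1)$.

Take a minimizer in the definition of $K(\theta)$, and remove from it the entries with $|\theta_{ij}|\le1$. The resulting set $S$ satisfies $|S|\le N$ and $\|\theta_{S^c}\|^2+F(S)\le K(\theta)+N$. More precisely, the removal does not increase $F$ and adds at most $N$ to the first term.

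Let $T=S\setminus\hat S$. Comparing $\hat S$ with $\hat S\cup T$, and using subadditivity and monotonicity of $F$,
\[
\|Y_T\|^2\le(1+\gamma)^3F(S)+\kappa|S| .
\]
Also $\|\theta_T\|^2\le(1+\gamma)\|Y_T\|^2+(2/\gamma)\|Z_S\|^2$. Therefore
\[
\E\|\theta_{\hat S^c}\|^2\le\|\theta_{S^c}\|^2+\E\|\theta_T\|^2\le(1+\gamma)^4K(\theta)+(1+2\kappa+2/\gamma)N .
\]
Add the two bounds and use $5+2/\gamma\le\kappa$.\qed

\subsection{Proof of Theorem \ref{th:ad}}

Fix $\theta\in\Theta$, and write $\M=\M(\Theta)$. We have $Y'=\sqrt\eps\,\theta+Z'$ and $Y''=\sqrt{1-\eps}\,\theta+Z''$, with independent standard Gaussian $Z'$ and $Z''$.

\textbf{Step 1: the pilot.} Let $V=\theta-\tilde\theta$. Shrinking $\theta$ does not increase $K$ or $N$. So Theorems \ref{th:low} and \ref{th:up} give
\begin{equation}\label{V1}
\E\|V\|^2\le C\eps^{-1}\kappa\,(\M+1).
\end{equation}
Let $V^\circ$ be $V$ with each entry clipped to $[-|\theta_{ij}|,|\theta_{ij}|]$. Then $V^\circ\in\Theta$. Off $\hat S$ we have $V=\theta=V^\circ$, and on $\hat S$ we have $V=-Z'/\sqrt\eps$. With $S_0=\{(i,j):\eps\theta_{ij}^2>\kappa/4\}$, it follows that
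\[
\eps\|V-V^\circ\|^2\le\sum_{(i,j)\in S_0}\big(|Z'_{ij}|-\sqrt\kappa/2\big)_+^2+\|Z'_{\hat S\setminus S_0}\|^2 .
\]
Each term of the sum has mean at most $e^{-\kappa/8}$. Lemma \ref{le:false} and Theorem \ref{th:low} then yield
\begin{equation}\label{V2}
\E\|V-V^\circ\|^2\le C\eps^{-1}e^{-\kappa/32}(\M+1).
\end{equation}

\textbf{Step 2: the residual.} Condition on $Y'$, and put $w=\sqrt{1-\eps}\,V$. Given $t$, the matrix $U_t$ equals $\sqrt t\,w$ plus standard Gaussian noise. Since $\pi$ is invariant, the risk of $\hat x_t^\pi$ at $w$ equals its average risk under $\mu_w$. The integrand in \eqref{mis} is non-negative, so averaging over $t$ gives
\[
\E\big[\|\hat x_t^\pi(U_t)-w\|^2\,\big|\,Y'\big]\le b_{1-\eps}(\mu_w)+\frac2\eps(\eta\|w\|^2+C_\eta).
\]
Divide by $1-\eps$, and use \eqref{scale} and $(1-\eps)^2\ge1-2\eps$:
\[
\E\big[\|\hat\theta^*-\theta\|^2\,\big|\,Y'\big]\le b_{1-2\eps}(\mu_V)+\frac{2\eta}\eps\|V\|^2+C_{\eps,\eta}.
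\]
By \eqref{diff} and \eqref{cont},
\[
b_{1-2\eps}(\mu_V)\le b_{1-3\eps}(\mu_{V^\circ})+\frac6\eps\|V-V^\circ\|\,\|V\| .
\]

\textbf{Step 3: the constants.} Let $\Gamma$ be the supremum on the right of \eqref{red}. Then $b_{1-3\eps}(\mu_{V^\circ})\le\Gamma+\eta\|V\|^2$. Take expectations, and use \eqref{V1}, \eqref{V2} and Cauchy--Schwarz:
\[
\E\|\hat\theta^*-\theta\|^2\le\Gamma+C\eps^{-2}\big(\sqrt\kappa\,e^{-\kappa/64}+\eta\kappa\big)(\M+1)+C_{\eps,\eta}.
\]
Choose $\kappa\ge100$ large and then $\eta$ small, so that the coefficient of $\M+1$ is at most $\eps$. This proves \eqref{red}. Finally, \eqref{scale} gives $\Gamma\le\M/(1-3\eps)\le(1+12\eps)\M$. The running time follows from Lemma \ref{le:prior}.\qed

\subsection{Proof of Theorem \ref{th:col}}

Write $\M=\M(\Theta)$ and $\Nc=\Nc(\Theta)$. It is enough to prove each bound with $C\eps$ in place of $\eps$, for small $\eps$.

\subsubsection{Lower bound}

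Fix $r\in\mathcal R$, and let $\phi_j$ be the $j$-th term in $\Phi$. Since $\phi_j\le\sup\{\|v\|^2:\|v\|_q\le r_j\}$, we have $\sum_j\min(\phi_j,1)\le\Nc$. Discard the indices with $\phi_j\le1$, losing at most $\Nc$. Let $s\le\Nc$ indices remain, where we may assume $s\ge1$. Give each of them its own block of $m_0=\lfloor m/s\rfloor$ columns, with independent priors on the blocks.

If $\phi_j=M(r_j)$, put a nearly least favorable prior on one column of the block. Its Bayes risk $b_{1-\eps}$ is at least $b_1$, which is arbitrarily close to $\phi_j$.

Otherwise take $v$ that nearly attains $H(r_j,\log(m/j))$, and use the prior $\nu$ of Lemma \ref{le:hide}. By that lemma and \eqref{letter} with $\eta=\eps^2$,
\[
D_1(\nu)\le\log_+(2s/j)+2\eps^2\|v\|^2+C_\eps .
\]
So \eqref{nothing} gives $b_{1-\eps}(\nu)\ge(1-4\eps)\|v\|^2-C_\eps\{1+\log_+(2s/j)\}$.

The product prior is supported on $\Theta$, and $\sum_j\log_+(2s/j)\le2s$. Summing over the blocks and using \eqref{scale} gives $\M\ge(1-5\eps)\Phi-C_\eps\Nc$.

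\subsubsection{Upper bound}

If $\Nc<1$, the zero estimator has risk at most $\Nc$. So assume $\Nc\ge1$. We claim that for all $\theta\in\Theta$ and $\eta\in(0,1)$,
\begin{equation}\label{claim}
b_1(\mu_\theta)\le\frac\Phi{1-\eps}+\frac{C\eta}\eps\|\theta\|^2+C_{\eps,\eta}\Nc .
\end{equation}
Given the claim, apply it to $\theta=\sqrt{1-3\eps}\,v$, with $C\eta/\eps$ smaller than the value of $\eta$ in Theorem \ref{th:ad}. Then \eqref{scale} and \eqref{red} give
\[
(1-\eps)\M\le\frac\Phi{(1-\eps)(1-3\eps)}+C_\eps\Nc ,
\]
which is the desired bound.

To prove \eqref{claim}, order the columns so that exactly the first $s$ have Euclidean norm greater than one. Then $s\le\Nc$. If $s=0$, then $b_1(\mu_\theta)\le\|\theta\|^2\le\Nc$, so assume $s\ge1$. Let $\theta'$ retain only these columns, and put
\[
L_0=\log(m/s),\qquad\chi_j(t)=\min\{t\|\theta_j\|^2/2,\ L_0+I_t(\mu_{\theta_j})\}\quad(j\le s).
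\]
Write $\mathrm{err}$ for any quantity bounded by $C\eta\|\theta\|^2+C_\eta\Nc$. Since $\|\theta-\theta'\|^2\le\Nc$, \eqref{cont} gives $|I_t(\mu_\theta)-I_t(\mu_{\theta'})|\le\mathrm{err}$.

\textbf{Step 1: information from above.} Let $\pi$ be the prior of Lemma \ref{le:prior} for one column. Put $p=s/(2m)$ and $Q=(1-p)P_0+pP_\pi$. By invariance,
\[
\KL(P_{\delta_v}\|P_\pi)=I_1(\mu_v)+\KL(P_{\mu_v}\|P_\pi).
\]
Keeping one component of $Q$ at a time, we find
\[
\KL(P_{\delta_v}\|Q)\le\min\Big\{\frac{\|v\|^2}2+2p,\ \ \log\frac1p+I_1(\mu_v)+\eta\|v\|^2+C_\eta\Big\}.
\]
The variational bound with the invariant law $Q^{\otimes m}$ now gives $I_1(\mu_{\theta'})\le\sum_{j\le s}\chi_j(1)+\mathrm{err}$.

\textbf{Step 2: information from below.} Hide each of the $s$ columns in its own block of $\lfloor m/s\rfloor$ columns. The $G$-average of this prior is $\mu_{\theta'}$. By convexity of the divergence and Lemma \ref{le:hide},
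\[
D_t(\mu_{\theta'})\le\sum_{j\le s}(D_t(\mu_{\theta_j})-L_0)_++\mathrm{err}.
\]
Equivalently, $I_t(\mu_{\theta'})\ge\sum_{j\le s}\chi_j(t)-\mathrm{err}$.

\textbf{Step 3: differencing.} By \eqref{diff} and the two steps above,
\[
\eps\,b_1(\mu_\theta)\le2\sum_{j\le s}\{\chi_j(1)-\chi_j(1-\eps)\}+\mathrm{err}.
\]
Let $r_j=\|\theta_j\|_q$. Suppose that the first term attains the minimum in $\chi_j(1-\eps)$. Then \eqref{letter} gives
\[
J(\sqrt{1-\eps}\,\theta_j)\le D_{1-\eps}(\mu_{\theta_j})\le L_0\le\log(m/j),
\]
and so
\[
2\{\chi_j(1)-\chi_j(1-\eps)\}\le\eps\|\theta_j\|^2\le\frac\eps{1-\eps}H(r_j,\log(m/j)).
\]
If the second term attains it, then \eqref{diff} and \eqref{scale} bound the same difference by $\eps\,b_{1-\eps}(\mu_{\theta_j})\le\eps M(r_j)/(1-\eps)$. Summing proves \eqref{claim}.\qed

\subsection{Proof of Proposition \ref{pr:env}}

We use two theorems of Edmonds \cite{Ed}. Let $f$ be monotone and submodular with $f(\emptyset)=0$. Let $P_f$ be the set of $x\ge0$ with $\sum_Sx\le f(S)$ for all $S$.
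\begin{itemize}
\item For $y\ge0$, the largest total of an $x\in P_f$ with $x\le y$ is $\min_S\{f(S)+\sum_{S^c}y\}$.
\item Consider the face of $P_f$ on which the total equals the value of $f$ on the whole set. Each of its vertices is obtained by ordering the coordinates and taking the successive increments of $f$.
\end{itemize}

By \eqref{env}, $K(\Theta)\ge\mathcal E$. Conversely, let $\theta\in\Theta$ and $k=K(\theta)$. The first theorem gives $x\in P_F$ with $x_{ij}\le\theta_{ij}^2$ and total $k$. This $x$ lies on the above face for the monotone submodular function $f=\min(F,k)$. The function
\[
c(x)=\sum_j\Big(\sum_ix_{ij}^{q/2}\Big)^{u/q}
\]
is concave for $u,q\le2$, and $c(x)\le R$. Hence some vertex $x'$ of the face has $c(x')\le R$.

The coordinates of $x'$ are at most the successive increments of $F$ in the corresponding order. Renumber the columns, and the entries within each column, in their order of appearance. These increments then become exactly $\lambda_{ij}^2$. So the entrywise square root of $x'$ shows that $\mathcal E\ge k$.

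By solidity, the second maximum in the proposition lies between $\max\{\mathcal E,N(\Theta)\}$ and $\mathcal E+N(\Theta)$. Now apply \eqref{sparse}.\qed

\subsection{Proof of Theorem \ref{th:ball}}

We pass to subsequences freely. If $\lambda$ is bounded, then $d$ is bounded and $R/m$ is bounded below. This proves the last assertion of the theorem.

\subsubsection{Proof of case (a)}

Let $p=\max(u,q)<2$. Then $N(\Theta)\le\sup_\Theta\sum|\theta_{ij}|^p\le\rho^p$, while $\mathcal E\ge\min(\rho^2,2\log md)$. If $\rho\to\infty$, we are in the sparse regime, and Proposition \ref{pr:env} applies.

If $\rho$ is bounded, then eventually $\mathcal E=\rho^2\ge\M$. Place one entry $\rho$ at a uniform position. The $\chi^2$ bound gives $D_1\le(e^{\rho^2}-1)/(md)=o(\rho^2)$. So $\M\sim\rho^2$ by \eqref{nothing} and \eqref{scale}.\qed

\subsubsection{Proof of case (b)}

Put $x=R/(m\lambda^u)$. Suppose first that $x\to\infty$, and let $r=(R/m)^{1/u}$. Then $L=0$, $d\to\infty$ and $r^2\gg\log d$. The set $\Theta$ contains the product of $m$ $\ell_q$-balls of radius $r$. By H\"older's inequality, it is contained in $\{\sum|\theta_{ij}|^q\le mr^q\}$. Applying \eqref{DJ2} in dimensions $d$ and $md$ gives $mM(r)\le\M\le m\psi(r)$ and $M(r)\sim\psi(r)$.

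Now let $x$ be bounded. For every $v\in\R^d$ and $a>0$ we claim that
\begin{equation}\label{g}
\sum_i\min(v_i^2,a^2)\le a^2g(\|v\|_q^u/a^u).
\end{equation}
Indeed, take $a=1$ and write the left side as $k+y$, with $k$ an integer and $0\le y<1$. By concavity, $\|v\|_q^q\ge k+y^{q/2}$. The function $y\mapsto(k+y^{q/2})^{u/q}$ is concave on $[0,1]$, so it lies above its chord $g^{-1}(k+y)$. This proves \eqref{g}.

Since $u\ge q$, the function $g$ is concave. By \eqref{g} and Jensen's inequality,
\[
N(\Theta)\le mg(R/m)\le m\lambda^ug(x)\ll m\lambda^2g(x).
\]
Let $R'=\min(R,m)$, so that $R'\le mg(R/m)$. The inequality $m^s/s!\le e^{Ls+R'}$ gives $F(S)\le\lambda^2|S|+2R'$. Take $S=\{(i,j):|\theta_{ij}|>\lambda\}$ and use \eqref{g} again. This yields
\[
K(\Theta)\le m\lambda^2g(x)+2R'=(1+o(1))\,m\lambda^2g(x).
\]

For the reverse bound we use \eqref{env}. Note that $R/\lambda^u\to\infty$, because $\lambda^2\le2\log md\ll\rho^2$.
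\begin{itemize}
\item If $x\le1$, put $\lambda$ in the first entry of each of the first $\lfloor R/\lambda^u\rfloor\le R'$ columns.
\item If $x>1$, then $L=0$ and $m,d\to\infty$. Let $k=\lfloor g(x)\rfloor$. Fill the first $k+1$ rows of $\lfloor m(g(x)-k)\rfloor$ columns, and the first $k$ rows of the others, with the value $\sqrt{2\log(d/(k+1))}\sim\lambda$.
\end{itemize}
In both cases the matrix lies in $\Theta$, satisfies $|\theta_{ij}|\le\lambda_{ij}$, and has energy $(1+o(1))m\lambda^2g(x)$. Now apply \eqref{sparse}.\qed

\subsubsection{Proof of case (c)}

We may assume that $d$ is fixed or tends to infinity. By \eqref{DJ1},
\begin{equation}\label{psi}
\psi(r)\le Cr^q\{1+\log_+(d/r^q)\}^{1-q/2},
\end{equation}
and the reverse inequality holds, with another constant, when $r^q\le d$. Put $R'=\min(R,m)$ and
\[
\Xi=\min\{R(\log ed)^{1-u/2},\ m\log ed\}.
\]

\textbf{Step 1: $\Xi\ll\Psi$.} If $d$ is fixed, then $L\to\infty$ and $\Xi=O(R)\ll RL^{1-u/2}$. Now let $d\to\infty$. If $R\ge md^{u/q}$, then $\Psi\ge md\beta_q(1)\gg\Xi$. Otherwise take $\lfloor R/r^u\rfloor\in[1,m]$ radii equal to $r=\min(\rho,d^{1/q})$. This gives
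\[
\Psi\ge C^{-1}R\,r^{q-u}\{\log(ed/r^q)\}^{1-q/2}\gg R(\log ed)^{1-u/2}.
\]
For the last relation, use $r^2\gg\log d$ when $r^q\le\sqrt d$, and note that $r^{q-u}$ exceeds a power of $d$ otherwise.

Since $\Nc(\Theta)\le R'\le\Xi$, Theorem \ref{th:col} reduces our task to showing that $\Phi\sim\Psi$.

\textbf{Step 2: upper bound on $\Phi$.} If $\|v\|_q\le r$, then $d\,b_t(\nu_v)\le\psi(\sqrt t\,r)/t$ by the definition of $\beta_q$. Apply \eqref{nothing} and \eqref{immse} to $\nu_v$. For $r\ge1$, $\ell\ge0$ and $\eps\in(0,1/2)$ we obtain
\begin{align}
H(r,\ell)&\le\frac{\psi(r)}{1-\eps}+\frac{2\ell}\eps,\label{H1}\\
H(r,\ell)&\le2\ell+\int_0^1\psi(\sqrt t\,r)\frac{dt}t\le2\ell+Cr^q(\log ed)^{1-q/2},\label{H2}
\end{align}
where the last step uses \eqref{psi}.

Let $\sum_jr_j^u\le R$, and let $\phi_j$ be the $j$-th term in $\Phi$. Put
\[
w(r)=\max\{r^u(2L)^{1-u/2},\ \psi(r)\},\qquad x_j=\log_+(R'/j).
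\]
Then $\sum_jw(r_j)\le\Psi$, $\log(m/j)\le L+x_j$ and $\sum_jx_j\le R'$. Also $M(r_j)\le w(r_j)$ and $\phi_j\le r_j^2$.

Let $B=(2/\eps^2)^{2/u}$, and let $A\ge1$ be large. The indices with $r_j^2\le A\log ed$ contribute at most $\sum_j\min(r_j^2,A\log ed)\le A\Xi$. For the other indices there are three cases.
\begin{itemize}
\item If $r_j^2\le2L$, then $\phi_j\le r_j^2\le w(r_j)$.
\item If $2L<r_j^2\le BL$, then $2L\le w(r_j)$. The last term of \eqref{H2} is at most $CA^{q/2-1}BL$, which is at most $\eps L$ for large $A$. So $\phi_j\le(1+\eps)w(r_j)+2x_j$.
\item If $r_j^2>BL$, then $2L/\eps\le\eps\,r_j^uL^{1-u/2}$. So \eqref{H1} gives $\phi_j\le(1+3\eps)w(r_j)+2x_j/\eps$.
\end{itemize}
Hence $\Phi\le(1+3\eps)\Psi+C_\eps\Xi$.

\textbf{Step 3: lower bound on $\Phi$.} Take $(R_0,r_1,\dots,r_m)$ attaining $\Psi$. If $d$ is fixed, discard all the $r_j$. Since then $\psi(r)\le C_dr^u$, this loses $O(R)=O(\Xi)$. If $d\to\infty$, discard those with $r_j^2\le A\log ed$. By \eqref{psi} and $u<q$, these satisfy
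\[
\psi(r_j)\le C_A\min\{r_j^u(\log ed)^{1-u/2},\ \log ed\},
\]
so the loss is at most $C_A\Xi$. For large $A$ and $d$, the remaining radii satisfy $M(r_j)\ge(1-\eps)\psi(r_j)$ by \eqref{DJ2}.

If $2L<1$, discard $R_0$ as well, losing at most $R'$. Otherwise $R<m$, and we add $\lfloor R_0/(2L)^{u/2}\rfloor$ radii equal to $\sqrt{2L}$. All retained radii are at least one, so there are at most $R$ of them. They can therefore be given indices with $\log(m/j)\ge L$.

Since $J(v)\le\|v\|^2/2$, a vector with the single entry $\sqrt{2L}$ shows that each added radius contributes at least $2L$. Rounding loses at most $2L$, which is $o(RL^{1-u/2})$ because $\rho^2\gg\log m\ge L$. Hence $\Phi\ge(1-\eps-o(1))\Psi$.\qed

\subsubsection{Proof of case (d)}

This is the minimax Bayes argument of \cite{DJ}, applied to columns. For a prior on $\Theta$, let $\bar\nu$ be the average of the laws of its columns. Then $\int\|v\|_q^u\,d\bar\nu\le R/m$. Applying the Bayes rule of $\bar\nu$ to every column has Bayes risk $mb_1(\bar\nu)$. So $\M\le m\beta(R/m)$.

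Assume that $R/m\to x\in(0,\infty]$. Multiplying a prior by $\sqrt t$, with $t<1$, multiplies its moment by $t^{u/2}$ and its Bayes risk by at least $t$. Thus $\beta$ is continuous on $(0,\infty)$, and it suffices to show that $\liminf\M/m\ge b_1(\nu)$ whenever $\int\|v\|_q^u\,d\nu<x$.

We may take $\nu$ to be compactly supported. Indeed, conditioning on $\{\|v\|_q\le T\}$ does not raise the moment. Also $b_1(\nu)=d-\int\|\nabla p\|^2/p$, where $p$ is the density of $P_\nu$. This converges under the conditioning as $T\to\infty$, by dominated convergence, since $\|\nabla p\|^2/p\le\int\|y-v\|^2\varphi(y-v)\,d\nu(v)$ with $\varphi$ the Gaussian density.

Draw the columns independently from $\nu$. By the law of large numbers, $\theta\in\Theta$ with probability $1-o(1)$. Clip a nearly minimax estimator to $[-T,T]^{d\times m}$. Its Bayes risk is at most $\M+o(m)$, so $mb_1(\nu)\le\M+o(m)$.\qed

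\subsection{Proofs of the Corollaries}

\begin{proof}[Proof of Corollary \ref{cor:hard}]
(a) Here $N(\Theta)=ss_0$. Taking very large entries shows that $K(\Theta)=2\log(m^s/s!)+2s\log(d^{s_0}/s_0!)$. This is within $4ss_0$ of the stated expression, so \eqref{sparse} applies.

(b) Put $r=R_q^{1/q}$, $h^2=2\log(d/r^q)$ and $a^2=\min\{r^2,2\log(m/s)\}$. Then $1\ll h\ll r$ and $N(\Theta)\le sr^q\ll sr^qh^{2-q}$. Take $S=\emptyset$ or $S=\{(i,j):|\theta_{ij}|>h\}$, and use $2\log(d^k/k!)\le kh^2+2r^q$. This gives
\[
K(\Theta)\le s\min\{r^2,\ 2\log(em/s)+r^qh^{2-q}+2r^q\}\le(1+o(1))\,s\,(a^2+r^qh^{2-q}).
\]
Conversely, fill each of the first $s$ columns with $a$, followed by $\lfloor(r^q-a^q)/h^q\rfloor$ entries equal to $h$. By \eqref{env},
\[
K(\Theta)\ge s\{a^2+(r^q-a^q)h^{2-q}-h^2\}.
\]
Both $h^2$ and $a^qh^{2-q}$ are $o(a^2+r^qh^{2-q})$. For the latter, consider separately $a\ll r$ and $a\asymp r$. Now apply \eqref{sparse}.

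(c) If $\log(m/s)\gg d$, use (a). Otherwise assume that $2\log(m/s)/d\to x<\infty$. Apply Theorem \ref{th:col} with $q=0$, where $M(d)=d$ and $\Nc(\Theta)=s$. Let $\tau(\cdot)$ be the inverse of $p\mapsto p-\log(1+p)$.

With $p=\|v\|^2/d$, the Gaussian capacity bound $I_1(\nu_v)\le\frac12\log(1+p)$ gives $2J(v)/d\ge p-\log(1+p)$. So $H(d,\ell)\le d\,\tau(2\ell/d)$. The function $\max\{1,\tau(\cdot)\}$ is $2$-Lipschitz, and $\sum_{j\le s}\log(s/j)\le s$. Hence $\Phi\le(1+o(1))\,sd\max\{1,\tau(x)\}$.

For the converse, $\Phi\ge sd$. Also, for $0<p<\tau(x)$, choose $v$ so that $\nu_v$ converges to $\mathcal N(0,p)$ in quadratic Wasserstein distance. By Lemma \ref{le:cont}, $2J(v)/d\to p-\log(1+p)<x$. So $\Phi\ge(1-o(1))\,sdp$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:soft}]
For $u\ge q$, use Theorem \ref{th:ball}(b) and the fact that $g(x)=x$ on $[0,1]$. For $u<q$,
\[
R(2L)^{1-u/2}\le\Psi\le R\max\Big\{(2L)^{1-u/2},\ \sup_{0<r\le\rho}\psi(r)/r^u\Big\}.
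\]
In (a), the function $r^{q-u}\{\log(d/r^q)\}^{1-q/2}$ is increasing on $(0,\rho]$ for large $d$. By \eqref{DJ1}, the supremum is asymptotic to $\psi(\rho)/\rho^u$, and the bound is attained by a single radius $\rho$.

In (b), the supremum equals $c_{u,q}d^{1-u/q}$ and is attained at some $r\asymp d^{1/q}$. The bound is attained asymptotically by $\lfloor R/r^u\rfloor$ such radii, a number that tends to infinity and is $o(m)$.

Finally, in (a) we have $N(\Theta)\le\rho^{\max(u,q)}\ll\M$. So Theorem \ref{th:up} and \eqref{sparse} give the statement about \eqref{pls}.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{ABDJ} F. Abramovich, Y. Benjamini, D. Donoho and I. Johnstone. Adapting to unknown sparsity by controlling the false discovery rate. \emph{Ann. Statist.} 34, 2006.
\bibitem{AG} F. Abramovich and V. Grinshtein. Estimation of a sparse group of sparse vectors. \emph{Biometrika} 100, 2013.
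\bibitem{CZZ} T. Cai, A. Zhang and Y. Zhou. Sparse group lasso: optimal sample complexity, convergence rate, and statistical inference. \emph{IEEE Trans. Inform. Theory} 68, 2022.
\bibitem{Cat} O. Catoni. \emph{Statistical Learning Theory and Stochastic Optimization}. Springer, 2004.
\bibitem{DJ} D. Donoho and I. Johnstone. Minimax risk over $\ell_p$-balls for $\ell_q$-error. \emph{Probab. Theory Related Fields} 99, 1994.
\bibitem{DJ98} D. Donoho and I. Johnstone. Minimax estimation via wavelet shrinkage. \emph{Ann. Statist.} 26, 1998.
\bibitem{DJM} D. Donoho, I. Johnstone and A. Montanari. Accurate prediction of phase transitions in compressed sensing via a connection to minimax denoising. \emph{IEEE Trans. Inform. Theory} 59, 2013.
\bibitem{Ed} J. Edmonds. Submodular functions, matroids, and certain polyhedra. In \emph{Combinatorial Structures and Their Applications}, Gordon and Breach, 1970.
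\bibitem{EN} D. Edmunds and Yu. Netrusov. Sch\"utt's theorem for vector-valued sequence spaces. \emph{J. Approx. Theory} 178, 2014.
\bibitem{GLX} E. George, F. Liang and X. Xu. Improved minimax predictive densities under Kullback--Leibler loss. \emph{Ann. Statist.} 34, 2006.
\bibitem{GSV} D. Guo, S. Shamai and S. Verd\'u. Mutual information and minimum mean-square error in Gaussian channels. \emph{IEEE Trans. Inform. Theory} 51, 2005.
\bibitem{HN} Y. Han and J. Niles-Weed. Approximate independence of permutation mixtures. arXiv:2408.09341.
\bibitem{JZ} W. Jiang and C.-H. Zhang. General maximum likelihood empirical Bayes estimation of normal means. \emph{Ann. Statist.} 37, 2009.
\bibitem{Jo} I. Johnstone. \emph{Gaussian Estimation: Sequence and Wavelet Models}. Book draft, 2019.
\bibitem{LZY} Z. Li, Y. Zhang and J. Yin. Minimax rates for high-dimensional double sparse structure over $\ell_u(\ell_q)$-balls. arXiv:2207.11888. Journal version: Estimating double sparse structures over $\ell_u(\ell_q)$-balls: minimax rates and phase transition, \emph{IEEE Trans. Inform. Theory} 70, 2024.
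\bibitem{LZY2} Z. Li, Y. Zhang and J. Yin. Sharp minimax optimality of LASSO and SLOPE under double sparsity assumption. arXiv:2308.09548.
\bibitem{LH} Y. Liang and Y. Han. Sharp mean-field analysis of permutation mixtures and permutation-invariant decisions. arXiv:2509.12584.
\bibitem{MU} S. Mayer and T. Ullrich. Entropy numbers of finite dimensional mixed-norm balls and function space embeddings with small mixed smoothness. \emph{Constr. Approx.} 53, 2021.
\bibitem{Nem} A. Nemirovski. Topics in non-parametric statistics. \emph{Lecture Notes in Math.} 1738, Springer, 2000.
\bibitem{Ney} M. Neykov. Fast near-optimal estimation over symmetric norm balls. arXiv:2606.01554.
\bibitem{NZ} J. Niles-Weed and I. Zadik. The all-or-nothing phenomenon in sparse tensor PCA. \emph{NeurIPS}, 2020.
\bibitem{RXZ} G. Reeves, J. Xu and I. Zadik. The all-or-nothing phenomenon in sparse linear regression. arXiv:1903.05046.
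\bibitem{Ve} S. Verd\'u. Mismatched estimation and relative entropy. \emph{IEEE Trans. Inform. Theory} 56, 2010.
\bibitem{WZ} Z. Wu and H. Zhou. Model selection and sharp asymptotic minimaxity. \emph{Probab. Theory Related Fields} 156, 2013.
\bibitem{Zh} C.-H. Zhang. Minimax $\ell_q$ risk in $\ell_p$ balls. \emph{IMS Collections} 8, 2012.
\bibitem{ZLLY} Y. Zhang, Z. Li, S. Liu and J. Yin. A minimax optimal approach to high-dimensional double sparse linear regression. \emph{J. Mach. Learn. Res.} 25(369), 2024.
\end{thebibliography}

\end{document}
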